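\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}
\newtheorem{ex}{\sc Example}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Becker's criterion for harmonic mappings]{A sharp form of Becker's univalence criterion for harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\sl Key words:} Pre-Schwarzian derivative, harmonic mappings, univalence, Becker's criterion, quasiconformal extension.
\endgraf {\sl 2020 AMS Subject Classification}. Primary: 30C55; Secondary: 31A05, 30C62.}

\begin{abstract}
Hern\'andez and Mart\'{\i}n extended Becker's univalence criterion to harmonic mappings by adding the modulus of a term that involves the derivative of the dilatation. We prove that a weaker hypothesis, in which this term keeps its argument, is sufficient. The new criterion allows the pre-Schwarzian derivative to be twice as large and applies to mappings whose analytic part is not univalent. It cannot be relaxed at any small value of the dilatation term. We also show that in the original criterion this term can be neither omitted nor given a smaller coefficient, and that the best constant in a criterion without it lies between $1/4$ and $13/24$.
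\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be analytic and locally univalent in the unit disk $\D$, and let $Ph=h''/h'$ be its \emph{pre-Schwarzian derivative}. By a theorem of Becker \cite{B}, the inequality
\[
(1-|z|^2)\,|zPh(z)|\le 1\,,\quad z\in\D\,,
\]
forces $h$ to be univalent, and no larger constant will do \cite{BP}. Ahlfors \cite{A} placed this result and Nehari's criterion \cite{N} in a single family of conditions, which depends on an auxiliary function.

Now let $f=h+\overline g$ be a sense-preserving harmonic mapping, with Jacobian $J_f=|h'|^2-|g'|^2>0$ and dilatation $\omega=g'/h'$. Hern\'andez and Mart\'{\i}n \cite{HM} defined its pre-Schwarzian and Schwarzian derivatives by
\[
P_f=(\log J_f)_z=\frac{h''}{h'}-\frac{\overline\omega\,\omega'}{1-|\omega|^2}\,,\qquad S_f=(P_f)_z-\frac12P_f^2\,.
\]
We will use $P_f$ together with
\[
Q_f=\frac{h'g''-g'h''}{J_f}=\frac{h'}{\,\overline{h'}\,}\cdot\frac{\omega'}{1-|\omega|^2}\,.
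\]
For mappings in $\D$ we write
\[
u_f(z)=(1-|z|^2)\,z\,P_f(z)\,,\qquad v_f(z)=(1-|z|^2)\,\frac{z^2}{\overline z}\,Q_f(z)\,,
\]
with $v_f(0)=0$. In this notation, Theorem~8 of \cite{HM} reads as follows.

\begin{other}\label{thm-HM}
A sense-preserving harmonic mapping $f$ in $\D$ is univalent if
\begin{equation}\label{eq-HM}
|u_f|+|v_f|\le 1\quad\text{in }\D\,.
\end{equation}
\end{other}

This theorem has since been complemented by results on quasiconformal extension \cite{HM2} and bounded valence \cite{HuM}, and by versions of Ahlfors type \cite{BHV,WFHW}. Other conditions of Becker type for harmonic mappings appear in \cite{ANS}, and a recent criterion involving $S_f$ in \cite{EH}.

Condition \eqref{eq-HM} has a limitation. It does not change when $g$ is multiplied by a unimodular constant, and it implies that all the analytic functions $h+\lambda g$, $|\lambda|\le1$, are univalent. It therefore says nothing about a univalent mapping whose analytic part is not univalent.

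The main purpose of this paper is to replace \eqref{eq-HM} by the weaker condition
\begin{equation}\label{eq-main}
|u_f|\le|1-v_f|\quad\text{in }\D
\end{equation}
(Theorem~\ref{thm-main}), and to see whether one can go further. Condition \eqref{eq-HM} amounts to imposing \eqref{eq-main} on all the mappings $h+\overline{\lambda g}$, $|\lambda|=1$, at once. Under \eqref{eq-main}, the supremum of $|u_f|$ can be $2$, and $h$ need not be univalent (Example~\ref{ex}). The method also improves the criteria in \cite{BHV} and \cite{EH}.

The sharpness of the constant $1$ for analytic functions gives no information on how the dilatation should enter. To study this, we call a real function $G$ on $\overline\D$ \emph{admissible} if every sense-preserving harmonic mapping with $|u_f|\le G(v_f)$ in $\D$ is univalent. In Section~\ref{sec-sharp} we prove the following.
\begin{itemize}
\item An admissible function with $G(0)=1$ that is differentiable at $0$ must equal $|1-v|+o(|v|)$.
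\item The admissible function $|1-v|$ cannot be increased in a neighborhood of any point $v_0$ that is close to $0$ or lies in $[-2/5,2/5]$.
\item The function $1-c|v|$ is admissible only when $c\ge1$.
\end{itemize}

In particular, the literal analogue $|u_f|\le1$ of Becker's condition does \emph{not} imply univalence. In Section~\ref{sec-free} we show that a criterion with no dilatation term does hold with a smaller constant. The supremum $\beta$ of the admissible constants satisfies
\[
\frac14\le\beta\le\frac{13}{24}\,.
\]
We have not determined $\beta$, and we do not claim that $|1-v|$ is optimal at the remaining points $v_0\in\D$.

\section{Background}

\subsection{Second derivatives of a harmonic mapping}
We refer to \cite{D} for the general theory. The differential of $f=h+\overline g$ at $z$ is the real-linear map $L_z(w)=h'(z)w+\overline{g'(z)w}$. Its inverse is $L_z^{-1}(w)=(\overline{h'}w-\overline{g'w})/J_f$, so that
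\begin{equation}\label{eq-second}
L_z^{-1}\bigl(h''w+\overline{g''w}\bigr)=P_f\,w+\overline{Q_f\,w}\,.
\end{equation}
Hence $P_f$ and $Q_f$ do not change when $f$ is followed by a sense-preserving affine map. Moreover, $(P_f)_{\overline z}=-|Q_f|^2$.

In $\D$, the Schwarz--Pick lemma gives $(1-|z|^2)|Q_f|\le1$, and so $|v_f|<1$. Since $|1-tv|^2-t^2|1-v|^2=(1-t)(1+t-2t\re v)$, we have
\begin{equation}\label{eq-star}
t\,|1-v|\le|1-tv|\qquad(0\le t\le1,\ |v|\le1)\,.
\end{equation}

\subsection{Mappings in a half-plane}
Our counterexamples will be built in $\HH=\{\re Z>0\}$. For a sense-preserving harmonic mapping $f$ in $\HH$, put
\[
U=2(\re Z)\,|P_f|\,,\qquad V=-2(\re Z)\,Q_f\,.
\]
Again $|V|\le1$. For $R>0$ and $z\in\D$, let $Z=R(1+z)$ and $f_R(z)=f(Z)$. From $R(1-|z|^2)=2\re Z-|Z|^2/R$ we get
\begin{equation}\label{eq-transfer}
|u_{f_R}(z)|=t\,U(Z)\,,\qquad v_{f_R}(z)=t\,\lambda\,V(Z)\,,
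\end{equation}
where
\[
t=|z|\Bigl(1-\frac{|Z|^2}{2R\re Z}\Bigr)\in[0,1]\,,\qquad \lambda=\Bigl(\frac{-z}{|z|}\Bigr)^3
\]
(take $\lambda=1$ at $z=0$). As $R\to\infty$, $\lambda\to1$ uniformly for $Z$ in bounded subsets of $\HH$, and $t\to1$ uniformly on compact subsets. If $f$ is not univalent, then neither is $f_R$ for large $R$.

\section{An improved Becker-type criterion}

\subsection{A general lemma}
The mapping $F$ in the next proof is the harmonic version of the reflection of Ahlfors \cite{A}; see \cite{HM2,WFHW,EHM} for its earlier uses. We need its Jacobian exactly.

\begin{lem}\label{lem-general}
Let $f$ be a sense-preserving harmonic mapping in $\D$, and let $\D_r=\{|z|<r\}$ with $0<r<1$. Let $\tau$ be a smooth function in $\D_r$ such that $(r^2-|z|^2)\tau$ extends continuously to $\overline{\D_r}$, with boundary values $c_0\overline z$ for a constant $c_0\ne0$. If
\begin{equation}\label{eq-general}
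\bigl|\tau^2-\tau_z+\tau P_f\bigr|\le\Bigl|\tau_{\overline z}-\frac{\tau^2}{\overline\tau}\,\overline{Q_f}\Bigr|
\end{equation}
wherever $\tau\neq0$, then $f$ is univalent in $\D_r$.
\end{lem}

\begin{proof}
On the set $\{\tau\ne0\}$, define $F(z)=f(z)+L_z(1/\tau(z))$. By \eqref{eq-second},
\begin{equation}\label{eq-dF}
\tau^2L_z^{-1}(dF)=\bigl(\tau^2-\tau_z+\tau P_f\bigr)\,dz-\Bigl(\tau_{\overline z}-\frac{\tau^2}{\overline\tau}\,\overline{Q_f}\Bigr)\,d\overline z\,.
\end{equation}
Thus \eqref{eq-general} says that the Jacobian of $F$ is nowhere positive.

Suppose that $f$ is not univalent in $\D_r$. The values that it takes at least twice there form a non-empty open set. By Sard's theorem, this set contains a regular value $w$ of $F$ that is not on $f(\partial\D_r)$. The function $X(z)=L_z^{-1}(f(z)-w)$ has $n\ge2$ zeros in $\D_r$, and its differential at each of them is the identity. Hence its winding number along $\partial\D_r$ is $n$. The function
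\[
Y=(r^2-|z|^2)(1+\tau X)
\]
is continuous on $\overline{\D_r}$ and equals $c_0\overline zX$ on the boundary, so its winding number is $n-1>0$.

Near a zero of $Y$ we have $\tau\ne0$ and $Y=(r^2-|z|^2)\,\tau L_z^{-1}(F-w)$. Since $w$ is a regular value of $F$, every zero of $Y$ is non-degenerate and has index $-1$. This is incompatible with a positive winding number.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm-main}
Let $f=h+\overline g$ be a sense-preserving harmonic mapping in $\D$ with dilatation $\omega$, and let $0\le k\le1$. Suppose that $|u_f|\le k|1-v_f|$, that is,
\[
(1-|z|^2)\,|zP_f(z)|\le k\left|1-\frac{z^2\,h'(z)}{\overline{z\,h'(z)}}\cdot\frac{(1-|z|^2)\,\omega'(z)}{1-|\omega(z)|^2}\right|,\quad 0<|z|<1\,.
\]
Then $f$ is univalent. If $k<1$ and $|\omega|\le(K-1)/(K+1)$ for some $K\geq 1$, then $f$ extends to a $K\frac{1+k}{1-k}$-quasiconformal mapping of $\C$.
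\end{thm}

\begin{proof}
Fix $r<1$ and put, for $z\in\D_r$,
\begin{equation}\label{eq-tau}
\tau_r=\frac{\overline z}{r^2-|z|^2}\,,\qquad t=\frac{r^2-|z|^2}{r^2(1-|z|^2)}\in(0,1]\,.
\end{equation}
Then $(\tau_r)_z=\tau_r^2$ and $(\tau_r)_{\overline z}=r^2/(r^2-|z|^2)^2$. After division by $(\tau_r)_{\overline z}$, condition \eqref{eq-general} for $\tau=\tau_r$ becomes $t|u_f|\le|1-tv_f|$. By \eqref{eq-star}, we have in fact $t|u_f|\le k|1-tv_f|$. So $f$ is univalent in every $\D_r$, and hence in $\D$.

For the second assertion, let $\Phi_r(w)=f(w)$ if $|w|\le r$, and
\[
\Phi_r(w)=f(z)+L_z(w-z)\,,\quad z=r^2/\overline w\,,\qquad\text{if }|w|\ge r\,.
\]
Since $w-z=1/\tau_r(z)$, formula \eqref{eq-dF} gives, for $|w|>r$,
\[
L_z^{-1}(d\Phi_r)=(1-t\,\overline{v_f})\,dw-t\,u_f\,\frac z{\overline z}\,d\overline w\,.
\]
As $t=0$ on $|w|=r$, the mapping $\Phi_r$ is of class $C^1$ in $\C$. Its Jacobian is positive, its distortion is at most $K\frac{1+k}{1-k}$, and it tends to $\infty$ at $\infty$. It is therefore a covering of $\C$, and so a quasiconformal homeomorphism. Since $\Phi_r=f$ on $\D_r$, compactness yields the required extension as a limit along a sequence $r\to1$.
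\end{proof}

\begin{ex}\label{ex}
For every $M>0$, the mapping
\[
f(z)=M\re(1-z)^{5/2}+i\im(1-z)^{3/2}
\]
satisfies \eqref{eq-main}, and $\sup|u_f|=2$. For large $M$ its analytic part is not univalent.
\end{ex}

\begin{proof}
We have $2h=M(1-z)^{5/2}+(1-z)^{3/2}$, and $(1-z)^{5/2}$ is not univalent in $\D$. The last assertion thus follows from Hurwitz's theorem.

Write $z=\rho e^{i\alpha}$ and $1-z=|1-z|e^{-i\psi}$. By symmetry we may assume that $0\le\alpha\le\pi$ and $0\le\psi<\pi/2$. The Jacobian is a positive multiple of $|1-z|\re(1-z)$. With
\[
s=\frac{\rho(1-\rho^2)}{2\re(1-z)}\,,\qquad \sigma=s\cos\psi=\frac{\rho(1-\rho^2)}{2|1-z|}\le\frac{\rho(1+\rho)}2\,,
\]
one finds $|u_f|^2=s^2+3\sigma^2$ and $v_f=-se^{i(3\alpha-\psi)}$. So $|u_f(\rho)|\to2$ as $\rho\to1$, and it remains to prove that
\[
I=1+2s\cos(3\alpha-\psi)-3\sigma^2\ge0\,.
\]

If $\alpha\le\pi/6$, the cosine is non-negative, and we may assume $\sigma>1/\sqrt3>5/9$. Then $\rho>2/3$ and $|1-z|<\rho/2$. From $\rho\sin\alpha=|1-z|\sin\psi$ we get $\alpha\le\psi/2$. Hence $|3\alpha-\psi|\le\psi$ and $I\ge1+2\sigma-3\sigma^2\ge0$.

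If $\pi/6\le\alpha\le\pi/4$, then $|1-z|\ge1/2$, so $\sigma\le2/\sqrt{27}$. Also $\cos(3\alpha-\psi)\ge-(\cos\psi)/\sqrt2$. Hence $I\ge1-\sqrt2\,\sigma-3\sigma^2>0$.

If $\alpha\ge\pi/4$, then $|1-z|\ge1/\sqrt2$, so $3\sigma^2\le2/9$. Also $2s\le\rho(1-\rho^2)/(1-\rho/\sqrt2)\le1/\sqrt2$. Again $I>0$.
\end{proof}

\subsection{Criteria of Ahlfors and Nehari type}
Part (a) below is proved in \cite{BHV} with $1-|v_f|$ on the right-hand side. Part (b) is proved in \cite[Theorem~2]{EH} with $\frac12|\omega^*|^2$ on the right-hand side. Our version contains Nehari's criterion, with its sharp constant $2$. The reflection used for (b) is the second of the two extensions in \cite{EHM}.

\begin{prop}
A sense-preserving harmonic mapping $f$ in $\D$ is univalent if one of the following conditions holds throughout $\D$.
\begin{itemize}
\item[(a)] For a constant $c$ with $|c|\le1$ and $c\ne-1$,
\[
\bigl|c|z|^2+u_f\bigr|\le1-\re\Bigl(\frac{1+\overline c}{1+c}\,v_f\Bigr).
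\]
\item[(b)] With $A_f=\frac12(1-|z|^2)P_f-\overline z$ and $\omega^*=(1-|z|^2)\omega'/(1-|\omega|^2)$,
\[
(1-|z|^2)^2|S_f|+2|\omega^*A_f|\le2+|\omega^*|^2\,.
\]
\end{itemize}
\end{prop}

\begin{proof}
We keep the notation \eqref{eq-tau}. For (a), take $\tau=(1+c)\tau_r$ and write $\widetilde v=\frac{1+\overline c}{1+c}v_f$. Condition \eqref{eq-general} becomes
\[
\bigl|t(c|z|^2+u_f)+(1-t)c\bigr|\le|1-t\widetilde v|\,,
\]
and the left-hand side is at most $1-t\re\widetilde v$.

For (b), take $\tau=\tau_r-P_f/2$. Then $\tau^2-\tau_z+\tau P_f=S_f/2$, so \eqref{eq-general} follows from
\[
\tfrac12|S_f|+|Q_f|\,\bigl|\tau_r-\tfrac12P_f\bigr|\le(\tau_r)_{\overline z}+\tfrac12|Q_f|^2\,.
\]
For $r=1$ this is the hypothesis. It persists for $r<1$ because, with $d_r=1/(r^2-|z|^2)$,
\begin{align*}
(\tau_r)_{\overline z}-(\tau_1)_{\overline z}&=(d_r-d_1)\bigl(1+|z|^2(d_r+d_1)\bigr)\\
&\ge(d_r-d_1)\,d_1\ge|Q_f|\,|\tau_r-\tau_1|\,.\qedhere
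\end{align*}
\end{proof}

\section{Sharpness of the dilatation term}\label{sec-sharp}

We will perturb mappings of $\HH$ whose range touches itself. For analytic functions this approach goes back to Becker and Pommerenke \cite{BP}, and we claim no novelty for the analytic extremal function $\zeta(Z)$ that serves as our coordinate.

\subsection{A change of variable}
The classical mapping
\[
Z=1+\zeta+\log\zeta
\]
takes $\C\setminus(-\infty,0]$ conformally onto the complement of the half-lines $\{x\pm i\pi\colon x\le0\}$. Let $\Lambda$ be the preimage of $\HH$. We regard functions in $\HH$ as functions of $\zeta=re^{i\theta}\in\Lambda$, where $|\theta|<\pi$. Since $1+r+\log r>0$ in $\Lambda$, we have $r>1/4$ there. Put
\[
\xi=\sqrt\zeta\,,\quad y=\cos\frac\theta2\,,\quad \kappa=\xi+\frac1\xi=|\kappa|e^{i\varphi}\,,\quad m=\frac{2\re Z}{|1+\zeta|^2}\,.
\]
Then $\sqrt r\,\kappa=(1+r)y+i(r-1)\sin(\theta/2)$, so that $|\varphi|<\pi/2$, and
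\[
r|\kappa|^2=|1+\zeta|^2=(r-1)^2+4ry^2\ge(1+r)^2y^2\,.
\]
Since $|1+\zeta|^2-2\re Z=r^2-1-2\log r\ge(r-1)^2$, we obtain
\begin{equation}\label{eq-near}
(r-1)^2\le(1-m)|1+\zeta|^2\,,\qquad \sin^2\varphi\le(1-m)(1-y^2)\,.
\end{equation}
In particular, $0<m\le1$. Next,
\begin{equation}\label{eq-ReZ}
\re Z=2ry^2-(r-1-\log r)\le y^2(1+r+\log r)\,.
\end{equation}
Together with $\frac{\log r}{1+r}\le\frac12\log r\le\sqrt r-1$, this gives
\begin{equation}\label{eq-far}
m|\kappa|^2\le4\,,\qquad m|\kappa|\le\frac{2y}{\sqrt r}\Bigl(1+\frac{\log r}{1+r}\Bigr)\le2y\,.
\end{equation}
Thus $m$ and $m\kappa$ tend to $0$ as $\zeta\to\infty$. The arc $\gamma=\{e^{i\theta}\colon|\theta|<\pi\}$ lies in $\Lambda$, and on it $m=1$, $\varphi=0$, and $\kappa=2y$.

Given analytic functions $p,q$ in $\Lambda$ with $j=\re(p\overline q)>0$, the formula
\begin{equation}\label{eq-f}
f=\re\int_1^\zeta p\,d\zeta+i\im\int_1^\zeta q\,d\zeta
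\end{equation}
defines a sense-preserving harmonic mapping in $\HH$. Write $\dot p=\zeta(1+\zeta)\,dp/d\zeta$. The derivatives of $h$ and $g$ with respect to $\zeta$ are $(p\pm q)/2$. Also, $d\zeta/dZ=\zeta/(1+\zeta)$, and the pre-Schwarzian derivative of $\zeta(Z)$ is $(1+\zeta)^{-2}$. The chain rule therefore gives
\begin{equation}\label{eq-UV}
U=m\Bigl|1+\frac{\overline q\,\dot p+\overline p\,\dot q}{2j}\Bigr|\,,\qquad V=me^{-4i\varphi}\,\frac{p\,\dot q-q\,\dot p}{2j}\,.
\end{equation}
It follows that $j(U^2-|V|^2)=m^2\re\bigl[(p+\dot p)\overline{(q+\dot q)}\bigr]$, and hence
\begin{equation}\label{eq-bilinear}
j\bigl(|1-V|^2-U^2\bigr)=-\re\bigl[(2\re p+\dot p)\,\overline{(2i\im q+\dot q)}\bigr]\quad\text{on }\gamma\,.
\end{equation}

\subsection{The first-order term}

\begin{thm}\label{thm-first}
Let $N\colon\C\to\mathbb R$ be continuous, with $N(tv)=tN(v)$ for $t\ge0$. If an admissible function satisfies $G(v)\ge1+N(v)$ near $0$, then $N(v)\le-\re v$ for all $v$. In particular, if $G$ is admissible, $G(0)=1$, and $G$ is differentiable at $0$, then $G(v)=|1-v|+o(|v|)$.
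\end{thm}

\begin{proof}
If the first assertion fails, there is $a=a_1+ia_2$ with $N(\overline a)+a_1=3$. For small $\eps>0$, take $p=1+\eps(a_1-1)/\xi$ and $q=1+\eps(ia_2-1)/\xi$. Up to an additive constant,
\[
f=\xi^2-2\eps\xi+2\eps a\re\xi\,.
\]
This mapping takes the same value at the two points of $\gamma$ where $\re\xi=\eps$. By \eqref{eq-UV}, uniformly in $\Lambda$,
\[
U=m\Bigl|1+\frac{\eps\kappa}4\bigl(2-a+O(\eps)\bigr)\Bigr|\,,\qquad V=\frac{\eps m|\kappa|}4\,e^{-3i\varphi}\bigl(\overline a+O(\eps)\bigr)\,.
\]
In particular, $U=m+O(\eps)$ and $V=O(\eps)$, by \eqref{eq-far}.

Let $0<\delta<1/2$ and $|\lambda|=1$. On the bounded set where $m>1-\delta$, \eqref{eq-near} shows that
\[
1+N(\lambda V)-U=1-m+\frac{\eps m|\kappa|}4\bigl(N(\overline a)+a_1-2+o(1)\bigr)\,,
\]
where $o(1)\to0$ uniformly as $\delta,\eps\to0$ and $\lambda\to1$. Fix $\delta$ so that this is positive for all small $\eps$ and $|\lambda-1|$. Where $m\le1-\delta$, the left-hand side is at least $\delta-O(\eps)$ for every $\lambda$.

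Now take $\eps$ small and then $R$ large. By \eqref{eq-transfer}, the non-univalent mapping $f_R$ satisfies $|u|\le1+N(v)\le G(v)$ in $\D$, a contradiction.

For the second assertion, apply the first to $N(v)=dG_0(v)-\delta|v|$ and let $\delta\to0$. The linear function $dG_0(v)+\re v$ is then non-positive, so it vanishes.
\end{proof}

\subsection{Extremal mappings}
For an exact statement we need mappings that satisfy the criterion, with equality along $\gamma$. For real $a$ and $b$, let
\begin{equation}\label{eq-model}
p=1+\frac a\xi\,,\qquad q=1+ibE\,,\qquad E=\log\zeta-\frac1\zeta-1\,.
\end{equation}
Then $\dot p=-a\kappa/2$ and $\dot q=ib\kappa^2$, and \eqref{eq-UV} becomes
\begin{equation}\label{eq-w}
U=m|1+w_1+w_2|\,,\qquad \overline V=-m\bigl(e^{2i\varphi}w_1+w_2\bigr)\,,
\end{equation}
with $w_1=-a\kappa\overline q/(4j)$ and $w_2=ib\kappa^2\overline p/(2j)$. At $\zeta=1$,
\begin{equation}\label{eq-V1}
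V=\frac{a+2ib(2+a)}{2(1+a)}\,.
\end{equation}

\begin{lem}\label{lem-model}
Consider the following cases:
\begin{itemize}
\item[(A)] $G(v)=|1-v|$, and $|a|+|b|$ is sufficiently small;
\item[(B)] $G(v)=|1-v|$, $-4/9\le a<0$, and $b=0$;
\item[(C)] $G(v)=1-|v|$, $0<a\le4$, and $b=0$.
\end{itemize}
In each case, $j$ has a positive lower bound for $r\ge1/4$, $|\theta|\le\pi$, and $\limsup_{\zeta\to\infty}(U+|V|)<1$. Moreover, $U=G(V)$ on $\gamma$, and there is $c_1>0$ such that
\[
G(V)^2-U^2\ge c_1(1-m)\quad\text{in }\Lambda\,.
\]
\end{lem}

\begin{proof}
(A) Put $\eta=|a|+|b|$. The functions $\im E$ and $E/\xi$ are bounded for $r\ge1/4$, so
\[
j=1-b\im E+a\re(\overline q/\xi)=1+O(\eta)\,.
\]
Since $q=O(1+|\kappa|)$, \eqref{eq-far} and \eqref{eq-w} give $U=m+O(\eta)$ and $V=O(\eta)$. This settles the behavior at infinity and the region $m\le1/2$.

On the bounded region $m\ge1/2$, we use \eqref{eq-w} to write
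\begin{align*}
|1-V|^2-U^2={}&(1-m)\bigl(1+m+2m\re(w_1+w_2)\bigr)\\
&+\frac{am|\kappa|\sin\varphi}{j}\,\im\bigl[e^{2i\varphi}\,\overline{(1+mw_2)q}\,\bigr]\,.
\end{align*}
The function
\[
\im\bigl[(1+w_2)q\bigr]=b\re\Bigl[E+\frac{\kappa^2\,\overline p\,q}{2j}\Bigr]
\]
is smooth in $(r,\theta)$ for $r\ge1/4$, $|\theta|\le\pi$. It vanishes for $r=1$, because there $\kappa$ is real and $\re E=-\kappa^2/2$. By \eqref{eq-near}, both $r-1$ and $\varphi$ are $O(\sqrt{1-m})$. Hence $\sin\varphi$ and the imaginary part that multiplies it are both $O(\sqrt{1-m})$, and
\[
|1-V|^2-U^2=(1-m)\bigl(1+m+O(\eta)\bigr)\,.
\]

In the two remaining cases, $j=1+ay/\sqrt r\ge1/9$ and $|V|=|a|m|\kappa|/(4j)$. Thus $U$ and $V$ tend to $0$ at infinity.

(B) Here $U=\bigl|m+|V|e^{i\varphi}\bigr|$ and $\overline V=-|V|e^{3i\varphi}$. By \eqref{eq-near},
\begin{align*}
|1-V|^2-U^2&=1-m^2+2|V|\cos\varphi\,(1-m-4\sin^2\varphi)\\
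&\ge(1-m)\bigl(1-2|V|\max\{3-4y^2,0\}\bigr)\,.
\end{align*}
By \eqref{eq-far}, $2|V|\le4y/(9-8y)$. The last factor therefore has a positive lower bound, since $20y-16y^3<9$ on $[0,1]$.

(C) Here $U=\bigl|m-|V|e^{i\varphi}\bigr|$, and $\cos\varphi\ge m$ by \eqref{eq-near}. Hence
\[
(1-|V|)^2-U^2=1-m^2-2|V|(1-m\cos\varphi)\ge(1-m^2)(1-2|V|)\,.
\]
Using \eqref{eq-far}, $\log r\le r/e$, and $1+r\ge2\sqrt r$, we get
\[
2|V|\le\frac{ay}{\sqrt r+ay}\Bigl(1+\frac{\log r}{1+r}\Bigr)\le\frac{4+2\sqrt r/e}{4+\sqrt r}\,.
\]
For $r>1/4$, this is bounded by a constant less than $1$.

In all three cases, the identities above show that $U=G(V)$ on $\gamma$.
\end{proof}

\subsection{Exact sharpness}

\begin{thm}\label{thm-sharp}
There is $\rho_0>0$ with the following property. Let either
\begin{itemize}
\item[(i)] $G(v)=|1-v|$, and $|v_0|<\rho_0$ or $v_0\in[-2/5,2/5]$; or
\item[(ii)] $G(v)=1-|v|$ and $v_0\in(0,2/5]$.
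\end{itemize}
Then, for every $\delta>0$, there is a non-univalent sense-preserving harmonic mapping $f$ in $\D$ that satisfies $|u_f|\le G(v_f)$ except at points where
\[
|v_f-v_0|<\delta\quad\text{and}\quad|u_f|<G(v_0)+\delta\,.
\]
\end{thm}

\begin{proof}
For $v_0\in(0,2/5]$, part (i) follows from (ii). By \eqref{eq-V1}, we may therefore assume that we are in one of the cases of Lemma~\ref{lem-model}, with $V=v_0$ at $\zeta=1$. Choose a compact neighborhood $W\subset\Lambda$ of $1$ on which $|V-v_0|<\delta/2$ and $U<G(v_0)+\delta/2$. Choose $\theta_0>0$ so that the interior of $W$ contains $\{e^{i\theta}\colon|\theta|\le\theta_0\}$.

\smallskip
\emph{The perturbation.} The function $B=1+\bigl(\frac{1-\xi}{1+\xi}\bigr)^2$ is bounded, and on $\gamma$ it equals $1-\tan^2(\theta/4)$. Let $S=(B/B(e^{i\theta_0/2}))^n-1$. For large $n$,
\begin{equation}\label{eq-S}
S(e^{i\theta})\le-\frac12\quad(\theta_0\le|\theta|\le\pi)\,,\qquad \int_{-\pi}^{\pi}(\kappa S)(e^{i\theta})\,d\theta>0\,.
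\end{equation}
Fix such an $n$ and put $H=\int_1^\zeta S\,\zeta^{-3/2}\,d\zeta$. This function is bounded for $r\ge1/4$, and $\dot H=\kappa S$.

Replace $q$ by $q+\eps H$ in \eqref{eq-f}, and call the resulting functions $f_\eps$, $U_\eps$, and $V_\eps$. Since $j$ changes by $O(\eps)$ uniformly, $f_\eps$ is sense-preserving for small $\eps>0$. By \eqref{eq-far} and \eqref{eq-UV}, $U_\eps\to U$ and $V_\eps\to V$ uniformly in $\Lambda$ as $\eps\to0$.

\smallskip
\emph{The mapping $f_\eps$ is not univalent.} Since $p$, $E$, and $H$ are real on the positive axis,
\[
\frac{f_\eps(e^{i\theta})-f_\eps(e^{-i\theta})}{2i}=\sin\theta+\eps\im\int_1^{e^{i\theta}}H\,d\zeta\,.
\]
For small $\eps$ this is positive at $\theta=\pi/2$. An integration by parts gives
\[
\int_\gamma H\,d\zeta=-\int_\gamma(1+\zeta)\,dH=-i\int_{-\pi}^\pi\kappa S\,d\theta\,.
\]
So the limit as $\theta\to\pi$ is $-\frac\eps2\int_{-\pi}^\pi\kappa S\,d\theta<0$. Hence $f_\eps(e^{i\theta})=f_\eps(e^{-i\theta})$ for some $\theta\in(\pi/2,\pi)$.

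\smallskip
\emph{The criterion holds outside $W$.} By Lemma~\ref{lem-model}, there is $r_0>1$ such that $U_\eps+|V_\eps|\le1$ for $r>r_0$ and all small $\eps$. Put $\Delta_\eps=G(V_\eps)^2-U_\eps^2$. We claim that, for some $c_2>0$ and all small $\eps>0$,
\begin{equation}\label{eq-claim}
\Delta_\eps\ge c_2\,\eps\,|\kappa|\qquad(\zeta\in\Lambda\setminus W,\ r\le r_0)\,.
\end{equation}

Each of $\dot p$, $\dot q$, and $\dot H$ contains the factor $\kappa$. Therefore
\[
V_\eps=m|\kappa|e^{-3i\varphi}X\,,\qquad U_\eps=m\,|1+\kappa Y|\,,
\]
where $X$ and $Y$ are smooth functions of $(r,\theta,\eps)$ in a box $[1/4,r_0]\times[-\pi,\pi]\times[0,\eps_0]$. In case (C), $X=a/(4j)$ when $\eps=0$, so we may assume that $X$ has no zeros. Consequently, in all cases,
\[
\frac{\partial\Delta_\eps}{\partial\eps}=|\kappa|\,\Theta(r,\theta,\eps,m,\varphi)\,,
\]
where $\Theta$ is continuous on the product of that box with $[0,1]\times[-\pi/2,\pi/2]$.

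On $\gamma$, the number $2\re p+\dot p=2+ay$ is real and positive, and $\re(\dot q+\eps\dot H)=\eps\kappa S$. In cases (A) and (B), \eqref{eq-bilinear} thus gives
\[
\Theta(1,\theta,0,1,0)=-\frac{(2+ay)\,S(e^{i\theta})}{j}\,.
\]
The same is true in case (C), because then $V>0$ on $\gamma$, and $|1-v|^2$ and $(1-|v|)^2$ have the same differential at positive $v$. By \eqref{eq-S}, this value is at least some $2c_2>0$ for $|\theta|\ge\theta_0$.

By \eqref{eq-near} and uniform continuity, there is $\delta_1>0$ with the following property: at every point in \eqref{eq-claim} with $m>1-\delta_1$, we have $|\theta|\ge\theta_0$, and $\Theta\ge c_2$ for $0\le\eps\le\delta_1$. As $\Delta_0\ge0$, \eqref{eq-claim} holds at these points. At the others, $\Delta_0\ge c_1\delta_1$, and \eqref{eq-claim} follows from uniform convergence.

\smallskip
\emph{Passage to the disk.} Fix a small $\eps$. For $|\lambda|=1$ and $r\le r_0$,
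\[
\bigl|G(\lambda V_\eps)^2-G(V_\eps)^2\bigr|\le2|\lambda-1|\,|V_\eps|=O\bigl(|\lambda-1|\,|\kappa|\bigr)\,.
\]
Let $\lambda$ be as in \eqref{eq-transfer}. If $R$ is large, then \eqref{eq-claim} and the choice of $r_0$ give $U_\eps\le G(\lambda V_\eps)$ outside $W$. Both choices of $G$ satisfy $tG(v)\le G(tv)$ for $0\le t\le1$; see \eqref{eq-star}. Hence the non-univalent mapping $(f_\eps)_R$ satisfies $|u|\le G(v)$ at all points that do not correspond to $W$. On $W$, $t$ and $\lambda$ tend to $1$ uniformly, and so $|v-v_0|<\delta$ and $|u|<G(v_0)+\delta$ there.
\end{proof}

Thus a continuous admissible function $G\ge|1-v|$ must agree with $|1-v|$ at all the points in (i). Part (ii) gives the best coefficient in Theorem~\ref{thm-HM}.

\begin{cor}
Let $c\ge0$. The condition $|u_f|+c|v_f|\le1$ implies univalence if and only if $c\ge1$.
\end{cor}

\begin{proof}
For $c\ge1$ this is Theorem~\ref{thm-HM}. For $c<1$, apply (ii) with $2\delta=(1-c)v_0$. At the exceptional points, $|u_f|+c|v_f|<1-(1-c)v_0+2\delta=1$.
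\end{proof}

\section{A criterion without the dilatation term}\label{sec-free}

\begin{thm}
Let $f$ be a sense-preserving harmonic mapping in $\D$. If
\[
(1-|z|^2)\,|zP_f(z)|\le\frac14\,,\quad z\in\D\,,
\]
then $f$ is univalent. The statement is false if $1/4$ is replaced by any number greater than $13/24$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-HM} or Theorem~\ref{thm-main}, it is enough to show that $|v_f|\le3/4$. Suppose that $|v_f(a)|>3/4$. After a rotation we may assume that $0<a<1$.

Let $T(z)=(a+z)/(1+az)$, and let $\omega_0$ be $\omega\circ T$ followed by an automorphism of $\D$ chosen so that $\omega_0(0)=0$. Put $s=|\omega_0'(0)|=|v_f(a)|/a$ and $\rho=2a/3$, so that $s\rho>1/2$. The function $\ell=(\log J_f)\circ T$ satisfies
\[
-\ell_{z\overline z}=\frac{|\omega_0'|^2}{(1-|\omega_0|^2)^2}=\sum_{n\ge1}n\,|\omega_0^{n-1}\omega_0'|^2\,.
\]
We apply Stokes' theorem and keep only the first Taylor term of each $\omega_0^{n-1}\omega_0'$ in Parseval's formula. This shows that the mean of $|z\ell_z|$ over $|z|=\rho$ is at least
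\[
-\frac1\pi\iint_{|z|<\rho}\ell_{z\overline z}\,dA\ge\sum_{n\ge1}(s\rho)^{2n}>\frac13\,.
\]

On the other hand, the hypothesis gives $|z\ell_z|\le\rho/\bigl(4(1-\rho^2)|T(z)|\bigr)$ on this circle. Since $a/T(z)=1+(1-a^2)\sum_{n\ge1}(-z/a)^n$, the mean of $a/|T|$ is at most
\[
\Bigl(1+\frac45(1-a^2)^2\Bigr)^{1/2}\le1+\frac45(1-a^2)=\frac95(1-\rho^2)\,.
\]
So the mean of $|z\ell_z|$ is at most $3/10$. This contradiction proves the first assertion.

\smallskip
For the second, we return to the notation of Section~\ref{sec-sharp} and take $p=1/\xi$ and $q=1$, so that $j=y/\sqrt r$. Put
\[
\mu=\frac{4ry^2}{|1+\zeta|^2}\le\frac{4r}{(1+r)^2}\,,\qquad \nu=\frac{1+r+\log r}{2r}\le1\,.
\]
By \eqref{eq-ReZ}, $m\le\nu\mu$. Hence \eqref{eq-UV} gives
\[
4U^2=m^2\Bigl(\frac r\mu+2-2r\Bigr)\le\nu^2\,\Pi\,,\qquad \Pi=r\mu-2(r-1)\mu^2\,.
\]
We claim that $2U\le13/12$.

If $r\le1$ or $r\ge13$, then $\Pi$ increases with $\mu$ on $[0,4r/(1+r)^2]$, and therefore
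\[
2U\le\Bigl(1+\frac{\log r}{1+r}\Bigr)\frac{|3-r|}{1+r}\,.
\]
For $r\le1$, put $x=(1-r)/(1+r)$. Then $\log r\le-2x$, and
\[
2U\le(1-x-x^2)(1+2x)\le1+x-3x^2\le\frac{13}{12}\,.
\]
For $r\ge13$, we get $2U\le1+(\log r-4)/(1+r)\le1+e^{-5}$.

For the remaining values, note that $\Pi$ is affine in $r$. For $0\le\mu\le1$, its values at $r=1$, $8$, and $13$ are at most $1$, $8/7$, and $169/96$. Thus $4U^2\le8/7<(13/12)^2$ for $1\le r\le8$. For $8\le r\le13$ we have $\nu<7/10$, and so $4U^2<1$. The claim is proved.

Finally, multiply both $p$ and $q$ by $\Xi=1-\eps/\xi$, where $0<\eps<1/4$. Since $|\Xi|>1/2$, the new mapping is sense-preserving. By \eqref{eq-far}, $U$ changes by at most $m|\dot\Xi/\Xi|\le\eps m|\kappa|\le2\eps$. Up to an additive constant, the new mapping is
\[
f=\re(2\xi-\eps\log\zeta)+i\im(\xi^2-2\eps\xi)\,.
\]
It takes the same value at the two points of $\gamma$ where $\re\xi=\eps$. For large $R$, the mapping $f_R$ is therefore not univalent, while $|u_{f_R}|\le13/24+2\eps$ by \eqref{eq-transfer}.
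\end{proof}

\end{document}
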